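\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sn}{\mathrm{S}_n}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}

\title{Fluctuations of clique counts in hyperbolic and\\ spatial inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the number of $m$-cliques in hyperbolic random graphs, in every dimension and for every $\alpha>\frac12$. This answers a question of Hirsch, Owada and Tong, who left open the range $\alpha<1-\frac1{2m-2}$. That range contains two phases. For $\alpha>1-\frac1{2m-3}$ the limit is stable, with an index that \emph{increases} as the degree distribution becomes heavier. For smaller $\alpha$ the limit is \emph{Gaussian}, although the degrees have infinite variance. We find the exact normalization in both phases and at both boundaries. The same proof gives the full phase diagram for spatial inhomogeneous random graphs with the interpolation kernel and any non-increasing integrable profile.
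\end{abstract}

\section{Introduction}

Hyperbolic random graphs \cite{KPKVB} and geometric inhomogeneous random graphs \cite{BKL} are standard models for networks that have both power-law degrees and many triangles. Counting triangles, or larger cliques, is a basic way to compare such a model with data. For the comparison to be meaningful, one has to know how the count is distributed around its mean.

The first-order behaviour of these counts is well understood, see \cite{CF} for triangles and \cite{BFK,MS} for cliques. Fluctuations in hyperbolic random graphs have been studied for trees \cite{OY} and for isolated vertices \cite{FY}. In the age-dependent random connection model \cite{GGLM}, edge and clique counts are asymptotically normal for degree exponents above three, and stable for exponents below three \cite{HJ,HLO,HO}. Hirsch, Owada and Tong \cite{HOT} recently proved stable and Fr\'echet limit theorems for $m$-cliques in the hyperbolic model with degree exponent $2\alpha+1<3$. Their result requires $\alpha>\frac{2m-3}{2m-2}$, and they state the range $\frac12<\alpha<\frac{2m-3}{2m-2}$ as an open question, see the discussion of \cite[Proposition 3.2]{HOT}. For triangles this range consists of all degree exponents in $(2,\frac52)$, and as $m$ grows it exhausts $(2,3)$.

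We answer this question. One might expect heavier degrees to produce heavier fluctuations, but in the open range the opposite happens. As $\alpha$ decreases, the stable index climbs to $2$, and from then on the count is asymptotically normal.

Our starting point is the method by which van der Hofstad, van der Hoorn and Maitra \cite{HHM} analysed the clustering function of infinite spatial graphs. They condition on the weight $w$ of one vertex, write the expected number of its triangles as an integral $T(w)$ over its Poisson neighbourhood, and rescale the integral around the configuration that dominates it. We apply this method to cliques in the \emph{finite} graph, where new dominant configurations appear. We then show that this one-vertex function determines the fluctuations of the global count.

Sections \ref{ss:models} and \ref{ss:cliques} contain the definitions, and Section \ref{ss:main} the results. Sections \ref{ss:examples}--\ref{ss:transitions} give examples, an outline of the proof and an explanation of the phases.

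\subsection{The random graph models}\label{ss:models}

Fix $d\ge1$, $\beta>2$, $a\ge0$, $\nu>0$, and a non-increasing \emph{profile} $\varphi:[0,\infty)\to[0,1]$ with $0<\int_0^\infty\varphi<\infty$. Put
\[
p=\beta-1,\qquad N=n/\nu,\qquad g(w,w')=(w\vee w')(w\wedge w')^a .
\]
In both models below, $(\X,\delta)$ is a metric space with uniform probability measure $\sigma$. The vertices $v=(X_v,W_v)$ form a Poisson process on $\X\times[1,\infty)$ with intensity $\mu_n=n\,\sigma(dx)f_n(w)dw$. Given the vertices, each pair is joined independently with probability $\kappa(v,v')=\varphi(Q(v,v'))$. We also write
\[
q(v,v')=\frac{N\,\delta(X_v,X_{v'})^d}{g(W_v,W_{v'})}.
\]

\paragraph{Spatial inhomogeneous random graphs (SIRGs).} Here $\X$ is the $d$-dimensional unit torus with its Euclidean metric, $f_n(w)=pw^{-\beta}$ and $Q=q$. We set $\chi=1$.

\paragraph{Hyperbolic random graphs (HRGs).} Let $\alpha>\frac12$ and $R=\frac2d\log N$. Place a Poisson$(n)$ number of independent points in a ball of radius $R$ in $(d+1)$-dimensional hyperbolic space of curvature $-1$. Each has a uniform direction in $\X=\mathbb S^d$ and a radius $r$ with density proportional to $\sinh^d(\alpha r)$. For points at hyperbolic distance $D$, let $Q=e^{d(D-R)/2}$. We define the weight of a point as $e^{d(R-r)/2}$, and set
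\[
\delta(x,y)=\tfrac12|x-y|,\qquad a=1,\qquad\beta=2\alpha+1,\qquad\chi=2^d/|\mathbb S^d| .
\]
For $\varphi=\mathbf 1_{[0,1]}$, two points are joined exactly when $D\le R$. This is the model of \cite{HOT}. The profiles $\varphi(t)=1/(1+t^c)$ with $c>1$ give the positive-temperature models of \cite{KPKVB}.

\subsection{Clique counts}\label{ss:cliques}

Fix $m\ge2$ and put $k=m-1$. Let $K_n$ be the number of cliques with $m$ vertices, and let $\Delta_v$ be the number of these that contain $v$. The phases are described by the exponents
\begin{equation}\label{eq:exponents}
\rho=1+a-p,\qquad \eta=p-(k-1)\rho=1+a-k\rho,\qquad\theta=\eta/a .
\end{equation}
If $a=0$, then $\eta>0$ and we set $\theta=\infty$. Two scales of weights matter:
\[
\ell=n^{1/p},\qquad b=N^{1/(1+a)}.
\]
The largest weight is of order $\ell$, and two vertices of weight of order $b$ can be joined across the whole space. Note that $\theta\le1$ is equivalent to $k\rho\ge1$. In that case $\rho>0$, $a>0$, and $\ell/b$ grows as a positive power of $n$.

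\subsection{Main results}\label{ss:main}

We first define the constants. Let $\omega_d$ be the volume of the unit ball of $\R^d$, and fix any $x_0\in\X$. With $(z_1,u_1)=(0,1)$, let
\[
J(t)=\frac{(\nu\chi)^{k-1}}{(k-1)!}\int_{(\R^d\times(1,\infty))^{k-1}}\prod_{i=1}^k\varphi\Big(\frac t{u_i^a}\Big)\prod_{1\le i<j\le k}\varphi\Big(\frac{|z_i-z_j|^d}{g(u_i,u_j)}\Big)\prod_{i=2}^k dz_i\,pu_i^{-\beta}du_i .
\]
With $u_0=y$, let
\[
H(y)=\frac{\nu^k}{k!}\int_{(\X\times(0,\infty))^k}\prod_{0\le i<j\le k}\varphi\Big(\frac{\delta(x_i,x_j)^d}{g(u_i,u_j)}\Big)\prod_{i=1}^k\sigma(dx_i)\,pu_i^{-\beta}du_i .
\]
Set
\begin{gather*}
A=\nu\chi\omega_d\,p\int_0^\infty J(t)dt,\qquad
B=\frac{p\nu^\theta}{a}\int_\X\delta(x_0,y)^{-d\theta}\sigma(dy)\int_0^\infty t^{\theta-1}J(t)dt,\\
\Sigma^2=\nu p\int_0^\infty H(y)^2y^{-\beta}dy .
\end{gather*}
For $\beta\in(2,3)$, the normalization is
\begin{equation}\label{eq:Sn}
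\Sn=\begin{cases}
\frac{A}{\eta-a}\,n^{1/p}&\text{if }\theta>1,\\[2pt]
\frac{A(p-1)}{ap}\,n^{1/p}\log n&\text{if }\theta=1,\\[2pt]
B\,n^{1-\theta+\theta/p}&\text{if }\frac p2<\theta<1,\\[2pt]
B\,\big(\frac{\rho}{1+a}\,n^{3-p}\log n\big)^{1/2}&\text{if }\theta=\frac p2,\\[2pt]
\Sigma\,b^{(m-1/2)\rho}&\text{if }\theta<\frac p2 .
\end{cases}
\end{equation}
Each constant is positive and finite in the case where it is used. For $\gamma\in(1,2)$, consider a Poisson process on $(0,\infty)$ with intensity $\gamma z^{-\gamma-1}dz$. Let $Z_\gamma$ be the compensated sum of its points and $F_\gamma$ its largest point. Thus $Z_\gamma$ is centred and $\gamma$-stable, and $F_\gamma$ has a Fr\'echet law.

\begin{theorem}\label{thm:main}
Consider the SIRG or the HRG with $\beta\in(2,3)$, and let $n\to\infty$.
\begin{itemize}
\item[(a)] If $\theta>p/2$, then, with $\gamma=p/(\theta\wedge1)$,
\[
\frac1{\Sn}\Big(K_n-\E K_n,\ \max_v\Delta_v\Big)\dlim(Z_\gamma,F_\gamma).
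\]
\item[(b)] If $\theta\le p/2$, then $(K_n-\E K_n)/\Sn\dlim\mathcal N(0,1)$.
\end{itemize}
\end{theorem}

The remaining values of $\beta$ always give a normal limit.

\begin{theorem}\label{thm:light}
Consider the SIRG or the HRG with $\beta\ge3$. Then $(K_n-\E K_n)/\Sn\dlim\mathcal N(0,1)$ for a deterministic sequence $\Sn$ that satisfies
\[
\Sn^2\asymp\begin{cases}
b^{(2m-1)\rho}&\text{if }2k\rho>p,\\
n\log^3n&\text{if }2k\rho=p=2,\\
n\log n&\text{if }2k\rho=p>2\text{ or }2k\rho<p=2,\\
n&\text{if }2k\rho<p\text{ and }p>2.
\end{cases}
\]
\end{theorem}

Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Figure \ref{fig:phase} shows the phases for triangles.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=4,yscale=3]
\fill[cyan!25] (0,2) rectangle (2,3.3);
\fill[pink] (0,2)--(0.5,2)--(1.5,3)--(0,3)--cycle;
\fill[yellow] (0.5,2)--plot[domain=0.6667:1.5] (\x,{(6+\x)/(4-\x)})--cycle;
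\draw[->] (0,2)--(2.1,2) node[right]{$a$};
\draw[->] (0,2)--(0,3.4) node[above]{$\beta$};
\draw[dashed] (1,2) node[below]{$1$}--(1,3.3);
\node[left] at (0,2){$2$};\node[left] at (0,3){$3$};
\node[below] at (0.5,2){$\frac12$};\node[below] at (0.667,2){$\frac23$};
\node at (0.45,2.65){$p$-stable};\node at (1.6,2.35){normal};
\end{tikzpicture}
\caption{Limit laws for $m=3$. Between $\beta=a+\frac32$ and $\beta=\frac{6+a}{4-a}$ (yellow), the limit is stable of index $p/\theta$. HRGs lie on the dashed line.}
\label{fig:phase}
\end{figure}

\begin{remark}[Relation to earlier results]
The stable limits for cliques in \cite{HO,HOT} belong to the phase $\theta>1$. To our knowledge, the other four cases of \eqref{eq:Sn} are new, already for triangles in the planar threshold HRG. The results of \cite{HOT} are not used in our proofs.
\end{remark}

\subsection{Examples}\label{ss:examples}

\paragraph{Hyperbolic random graphs.} Here $p=2\alpha$ and $\theta=2-2(m-1)(1-\alpha)$. For $m\ge3$, Theorems \ref{thm:main} and \ref{thm:light} give Table \ref{tab:hrg}. Its last three rows answer the question of \cite{HOT}. With $\alpha=(\beta-1)/2$, the table also describes geometric inhomogeneous random graphs, that is, SIRGs with $a=1$.

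\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Range of $\alpha$&Order of $\Sn$&Limit\\\hline\hline
$\alpha>1$&$\sqrt n$&normal\\
$\alpha=1$&$\sqrt{n\log n}$&normal\\
$1-\frac1{2m-2}<\alpha<1$&$n^{1/(2\alpha)}$&$2\alpha$-stable\\
$\alpha=1-\frac1{2m-2}$&$n^{1/(2\alpha)}\log n$&$2\alpha$-stable\\
$1-\frac1{2m-3}<\alpha<1-\frac1{2m-2}$&$n^{1-\theta+\theta/(2\alpha)}$&$(2\alpha/\theta)$-stable\\
$\alpha=1-\frac1{2m-3}$&$n^{3/2-\alpha}\sqrt{\log n}$&normal\\
$\frac12<\alpha<1-\frac1{2m-3}$&$n^{(1-\alpha)(m-1/2)}$&normal
\end{tabular}
\caption{Fluctuations of the number of $m$-cliques in the HRG.}
\label{tab:hrg}
\end{table}

For example, take triangles in the planar threshold model with $\frac23<\alpha<\frac34$. The stable index is $\alpha/(2\alpha-1)$. Moreover $\theta=4\alpha-2$ and $J=\frac{4\alpha\nu}{\pi(2\alpha-1)}\mathbf 1_{[0,1]}$, so that
\[
B=\frac{4\alpha^2\nu^{4\alpha-1}}{\pi^{3/2}(2\alpha-1)^2}\,\frac{\Gamma(\frac32-2\alpha)}{\Gamma(2-2\alpha)} .
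\]

\paragraph{Eigenvalue statistics.} Hirsch, Nam and Otto \cite{HNO} conjectured that linear eigenvalue statistics of the HRG have stable, non-Gaussian fluctuations when the degrees have infinite variance. This fails for cubic test functions when $\alpha\le\frac23$. Indeed, the trace of a cubic polynomial in the adjacency matrix is a linear combination of the numbers of triangles, edges and vertices. The last two fluctuate on a scale at most $n^{1/(2\alpha)}=o(n^{5(1-\alpha)/2})$, by Theorem \ref{thm:main} with $m=2$. The trace is therefore asymptotically normal.

\paragraph{Age-dependent and max kernels.} For $a=\beta-2$ and for $a=0$ we have $\rho\le0$, and hence $\theta>1$ for every $m$. The new phases do not occur in these models, in agreement with \cite{HLO,HO}.

\subsection{Proof strategy}

Let $T(w)$ be the expected number of $m$-cliques containing an additional vertex of weight $w$. It depends on $n$, but not on the location of the vertex. We split $T(w)$ according to the smallest weight $s$ among the other $k$ vertices, and rescale those vertices around the lightest one. This gives the asymptotics of $T(w)$, see Proposition \ref{prop:T}.

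Next we compare $K_n$ with
\[
Y_n=\sum_vT(W_v).
\]
This is Hoeffding's projection method \cite{Hoe}, see \cite{RS} for the Poisson setting. The variance of $K_n$ can be dominated by weights that are absent with high probability, as was observed for isolated vertices in \cite{FY}. We therefore truncate the weights first. The error is then controlled by pairs of cliques that share an edge, and these are bounded through the function $T$ for \emph{smaller} cliques, see Proposition \ref{prop:reduction}. Finally, $Y_n$ is a compound Poisson variable, so its limit can be read off from its characteristic function.

\subsection{More on the phase transitions}\label{ss:transitions}

The following heuristic explains \eqref{eq:Sn}. For $s\le b$, there are about $ns^{-\eta}$ cliques with $k$ vertices whose smallest weight is of order $s$. A vertex of weight $w\ge s$ completes a fraction of order $(ws^a/N)\wedge1$ of them to an $m$-clique.

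If $\eta>a$, bounded values of $s$ contribute most, and $T(w)$ is linear in $w$. For $m=3$, the boundary $\eta=a$ is the line $\beta=a+\frac32$ of \cite{HHM}, found for HRGs in \cite{FHMS}. If $0<\eta<a$ and $w>b$, the contribution increases with $s$ until $ws^a=N$, when the vertex already reaches the whole space. This gives $T(w)\asymp n^{1-\theta}w^\theta$. For triangles and $a=1$, this order was obtained by a variational argument in \cite{SHL}.

Since $\theta<1$, the function $T$ now compresses the differences between large weights, and $T(W)$ has tail index $p/\theta$. Once this index exceeds $2$, the many vertices of weight of order $b$ outweigh the few of weight of order $\ell$. The limit is then normal.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} collects basic estimates, and Section \ref{sec:T} analyses $T(w)$. Section \ref{sec:reduction} compares $K_n$ with $Y_n$. The theorems are proved in Section \ref{sec:proof} and discussed in Section \ref{sec:disc}. Appendix \ref{app} treats the hyperbolic coordinates.

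\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large. The constants $c,C>0$ depend only on the model and on $m$, and $x_n\sim y_n$ means $x_n/y_n\to1$. We use the following three properties of the models.

\begin{lemma}[Common structure]\label{lem:models}
Both models satisfy the following.
\begin{itemize}
\item[(a)] The isometries of $\X$ act transitively and preserve $\sigma$. Under $\sigma$, the variable $\delta(x_0,\cdot)$ has no atoms, and $\sigma\{y:\delta(x_0,y)^d\le t\}\asymp t\wedge1$. Around each $y\in\X$ there is a chart $\pi_y$ with $\pi_y(0)=y$, in which $\sigma$ has a continuous density with value $\chi$ at $0$. It satisfies $\delta(\pi_y(\varepsilon z),\pi_y(\varepsilon z'))/\varepsilon\to|z-z'|$ locally uniformly as $\varepsilon\to0$.
\item[(b)] $f_n(w)\le Cw^{-\beta}$ for all $w\ge1$, and $f_n(w)\sim pw^{-\beta}$ whenever $1\le w=o(n)$.
\item[(c)] For vertices of weights $w,w'$, we have $q^{2/d}\le Q^{2/d}\le q^{2/d}+3((w\vee w')/N)^{2/d}$.
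\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}. By (c), $\kappa\le\varphi(q)$. Also, $\kappa\to\varphi(t)$ if the weights are $o(n)$ and $q$ tends to a continuity point $t$ of $\varphi$. Being monotone, $\varphi$ has only countably many discontinuities.

Define $U(s)=s^{-p}(s^{1+a}\wedge N)$. Then $U(s)\le s^\rho$, with equality for $s\le b$.

\begin{lemma}[Heavier neighbours]\label{lem:nbr}
There are numbers $\varepsilon_M\to0$ as $M\to\infty$ such that, for all $L>0$ and $M\ge1$,
\begin{equation}\label{eq:space}
\int\varphi(L\delta(x_0,y)^d)\sigma(dy)\le C(1\wedge L^{-1}),\qquad
\int_{L\delta(x_0,y)^d>M}\varphi(L\delta(x_0,y)^d)\sigma(dy)\le\frac{\varepsilon_M}L .
\end{equation}
An additional vertex of weight $s$ has, in expectation, at most $CU(s)$ heavier neighbours. In expectation, at most $CM^{1-p}s^\rho$ of them have weight above $Ms$, and at most $C\varepsilon_Ms^\rho$ of them have $q>M$.
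\end{lemma}

\begin{proof}
For a non-increasing function $\psi\ge0$, Lemma \ref{lem:models}(a) applied to the level sets of $\psi$ gives $\int\psi(L\delta^d)d\sigma\le CL^{-1}\int_0^\infty\psi$. Take $\psi=\varphi$ and $\psi(t)=\varphi(t\vee M)$. The integral of the latter tends to $0$ by dominated convergence, which proves \eqref{eq:space}.

The neighbours of the additional vertex $v$ form a Poisson process with intensity $\kappa(v,\cdot)\mu_n$. For neighbours of weight $s'>s$, apply \eqref{eq:space} with $L=N/(s's^a)$, and integrate against $Cn(s')^{-\beta}ds'$.
\end{proof}

We use the multivariate Mecke formula \cite[Theorem 4.4]{LP} throughout. It says that the expected sum over tuples of distinct vertices is the integral, with respect to the product of the intensities, of the expectation with that tuple added. With $v_0=(x_0,w)$ and $v_1=(y,s)$, it gives
\begin{equation}\label{eq:Tws}
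\begin{split}
T(w)&=\int_1^\infty T(w;s)\frac{ds}s,\\
T(w;s)&=\frac{nsf_n(s)}{(k-1)!}\int_\X\sigma(dy)\int_{(\X\times(s,\infty))^{k-1}}\prod_{0\le i<j\le k}\kappa(v_i,v_j)\prod_{i=2}^k\mu_n(dv_i).
\end{split}
\end{equation}

\section{Scaling of $T(w)$}\label{sec:T}

\subsection{The upper bound}

When $\theta\le1$, put $s_w=w\wedge(N/w)^{1/a}$. The minimum equals $w$ exactly when $w\le b$. Define
\[
\tau(w)=\begin{cases}
w&\text{if }\theta>1,\\
w(1+\log(s_w\vee1))&\text{if }\theta=1,\\
ws_w^{a-\eta}+\ind{w>b}\,b^{k\rho}(w/b)^{1/2}&\text{if }\theta<1 .
\end{cases}
\]
For $\theta<1$ and $w>b$, we have $ws_w^{a-\eta}=Ns_w^{-\eta}=N^{1-\theta}w^\theta=b^{k\rho}(w/b)^\theta$. Hence, for $\theta<1$ and with $\theta'=\theta\vee\frac12$,
\begin{equation}\label{eq:taucore}
\tau(w)=w^{k\rho}\quad(w\le b),\qquad\tau(w)\asymp b^{k\rho}(w/b)^{\theta'}\quad(w>b).
\end{equation}

\begin{lemma}\label{lem:UB}
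For $1\le s\le w$,
\begin{equation}\label{eq:UB}
T(w;s)\le C(ws^a\wedge N)s^{-p}U(s)^{k-1}\le C(ws^a\wedge N)s^{-\eta},\qquad\int_w^\infty T(w;s')\frac{ds'}{s'}\le CU(w)^k .
\end{equation}
Consequently, $T(w)\le C\tau(w)$ for all $w\ge1$.
\end{lemma}

\begin{proof}
For the first bound, keep only the edges at $v_1$ in \eqref{eq:Tws}. For the second, keep only the edges at $v_0$. Both then follow from Lemma \ref{lem:nbr}.

If $\theta>1$, then $\int_1^\infty ws^{a-\eta}ds/s\le Cw$ and $U(w)^k\le w^{k\rho}\le w$.

Let $\theta\le1$. The range $s\le s_w$ contributes at most $Cw\int_1^{s_w\vee1}s^{a-\eta}ds/s\le C\tau(w)$. If $w\le b$, the only other term is $U(w)^k=w^{k\rho}\le\tau(w)$. Suppose that $w>b$. The range $s_w<s\le b$ contributes at most $CN\int_{s_w}^bs^{-\eta}ds/s$. This is at most $CNs_w^{-\eta}$ if $\eta>0$, and at most $Cb^{k\rho}\log(w/b)$ if $\eta\le0$. The range $s>b$ contributes at most $C(Nb^{-p})^k=Cb^{k\rho}$. Each of these is $O(\tau(w))$.
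\end{proof}

Let $T_i(w)$ be the analogue of $T(w)$ for cliques with $i$ vertices, with $T_1=1$, and put $T^-=\sum_{i<m}T_i$. Let $T^>(w)$ be the part of $T(w)$ that comes from cliques containing a vertex heavier than $w$.

\begin{lemma}\label{lem:small}
For $1\le w\le N$, we have $T^>(w)T^-(w)\le C\tau(w)^2$. If $w\to\infty$ and $w=o(n)$, then $T^>(w)T^-(w)=o(\tau(w)^2)$.
\end{lemma}

\begin{proof}
Suppose that $\theta>1$, that is, $k\rho<1$. Then $(i-1)\rho<1$ for all $i<m$, so $T^-(w)\le Cw$ by Lemma \ref{lem:UB}. In a clique counted by $T^>(w)$, either $s>w$, or one of $v_2,\dots,v_k$ is heavier than $w$. Lemma \ref{lem:nbr} with $M=w/s$ therefore gives
\[
T^>(w)\le Cw^{k\rho}+Cw\int_1^ws^{a-\eta}\Big(\frac sw\Big)^{p-1}\frac{ds}s .
\]
This is $O(w)$, and it is $o(w)$ as $w\to\infty$ by dominated convergence.

Suppose that $\theta\le1$, so that $\rho>0$. Replacing $m$ by a smaller $i\ge2$ increases $\eta$ by $(m-i)\rho$ and decreases $k\rho$ by the same amount. Now compare the two versions of $\tau$. Lemma \ref{lem:UB} gives $T^-\le C\tau$ when $s_w\ge1$, and $T^-=o(\tau)$ when $s_w\to\infty$. These conditions hold under the respective assumptions on $w$. Finally, $T^>\le T\le C\tau$.
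\end{proof}

\subsection{The lower bound}

The next estimate is needed only for Theorem \ref{thm:light}.

\begin{lemma}\label{lem:LB}
For $1\le w\le b\wedge\ell$, we have $T(w)\ge c\tau(w)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. In \eqref{eq:Tws}, restrict to $s\le2w$ and $N\delta(x_0,y)^d\le\varepsilon ws^a$. For $i\ge2$, restrict to $W_{v_i}\le2s$ and $N\delta(y,X_{v_i})^d\le\varepsilon s^{1+a}$. By the triangle inequality, all pairs then have $q\le C\varepsilon$. All weights are $o(n)$, and $\varphi$ is bounded below near $0$, so every factor $\kappa$ is at least $c$. Lemma \ref{lem:models}(a,b) yields $T(w)\ge cw\int_1^{2w}s^{a-\eta}ds/s\ge c\tau(w)$.
\end{proof}

\subsection{Exact asymptotics}

When $s$ is much smaller than $w$ and $b$, the vertices $v_1,\dots,v_k$ lie so close together that $v_0$ sees them at a single location. For triangles and bounded $s$, this is the change of variables of \cite[Section 5.1]{HHM}. We need it also for growing $s$, and for groups at a macroscopic distance from $v_0$.

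Keeping only the factors that involve the index $1$ shows that $J\le C\varphi$. Also, $J$ is positive near $0$. Put $G(L)=\int J(L\delta(x_0,y)^d)\sigma(dy)$.

\begin{lemma}\label{lem:local}
Let $w=o(n)$ and $1\le s=o(w\wedge b)$, and put $L=N/(ws^a)$. Then
\[
T(w;s)\sim\begin{cases}
Aws^{a-\eta}&\text{if }L\to\infty,\\
np\,s^{-\eta}G(L_0)&\text{if }L\to L_0\in(0,\infty).
\end{cases}
\]
\end{lemma}

\begin{proof}
Define $J_n(y)$ by writing the expression in \eqref{eq:Tws} as
\[
T(w;s)=nsf_n(s)\,s^{(k-1)\rho}\int_\X J_n(y)\sigma(dy).
\]
The prefactor is asymptotic to $nps^{-\eta}$. With $t(y)=L\delta(x_0,y)^d$, Lemma \ref{lem:nbr} gives $J_n(y)\le C\varphi(t(y))$. We claim that $J_n(y_n)\to J(t)$ whenever $t(y_n)$ tends to a continuity point $t>0$ of $\varphi$.

Put $\varepsilon=(s^{1+a}/N)^{1/d}$, which tends to $0$, and substitute $v_i=(\pi_{y_n}(\varepsilon z_i),su_i)$ for $i\ge2$. By Lemma \ref{lem:nbr}, we may restrict each $(z_i,u_i)$ to a large compact set, at the price of an error that is arbitrarily small uniformly in $n$. On this set,
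\[
\mu_n(dv_i)\sim s^\rho\,\nu\chi\,dz_i\,pu_i^{-\beta}du_i,\qquad q(v_i,v_j)\to\frac{|z_i-z_j|^d}{g(u_i,u_j)},\qquad q(v_0,v_i)\to\frac t{u_i^a}.
\]
The last limit uses $su_i<w$ and $L\varepsilon^d=s/w\to0$. For almost all $(z_i,u_i)_{i\ge2}$, these limits are continuity points of $\varphi$. Bounded convergence proves the claim.

If $L\to L_0$, the claim applies to almost every fixed $y$, so $\int J_nd\sigma\to G(L_0)$. If $L\to\infty$, substitute $y=\pi_{x_0}(L^{-1/d}z)$ and use \eqref{eq:space} to restrict $z$ to a large ball. Then
\[
L\int J_nd\sigma\to\chi\int_{\R^d}J(|z|^d)dz=\chi\omega_d\int_0^\infty J(t)dt .
\]
Since $n/L=\nu ws^a$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:T}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] If $\theta>1$, $w\to\infty$ and $w=o(n)$, then $T(w)\sim Aw/(\eta-a)$.
\item[(b)] If $\theta=1$, $w/b\to\infty$ and $w=o(n)$, then $T(w)\sim(A/a)\,w\log(N/w)$.
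\item[(c)] If $0<\theta<1$, $w/b\to\infty$ and $w=o(n)$, then $T(w)\sim Bn^{1-\theta}w^\theta$.
\item[(d)] If $\theta<1$ and $y>0$ is fixed, then $T(yb)/b^{k\rho}\to H(y)\in(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For fixed $s$, Lemma \ref{lem:local} gives $T(w;s)/w\to As^{a-\eta}$. By \eqref{eq:UB}, dominated convergence applies on $s\le w$, and the range $s>w$ contributes $O(w^{k\rho})=o(w)$.

In (b) and (c), we have $s_w\to\infty$, $s_w=o(b)$ and $L=(s_w/s)^a$.

(b) The range $s>s_w$ contributes $O(w)$, as in the proof of Lemma \ref{lem:UB}. The rest equals $\log s_w\int_0^1T(w;s_w^x)dx$. For $x\in(0,1)$, the integrand is at most $Cw$ and is asymptotic to $Aw$. Bounded convergence gives $T(w)\sim Aw\log s_w$.

(c) The range $s>w$ contributes $O(Nb^{-\eta})=o(Ns_w^{-\eta})$. In the rest, substitute $s=xs_w$. By \eqref{eq:UB}, $T(w;s)\le Cns_w^{-\eta}(x^a\wedge1)x^{-\eta}$, which is integrable against $dx/x$ because $0<\eta<a$. Lemma \ref{lem:local} and dominated convergence give
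\[
\frac{T(w)}{np\,s_w^{-\eta}}\to\int_0^\infty x^{-\eta}G(x^{-a})\frac{dx}x=\frac1a\int_\X\delta(x_0,y)^{-d\theta}\sigma(dy)\int_0^\infty t^{\theta-1}J(t)dt<\infty .
\]
It remains to note that $ns_w^{-\eta}=\nu^\theta n^{1-\theta}w^\theta$.

(d) Let $0<\varepsilon<y$. By \eqref{eq:UB}, the range $s\le\varepsilon b$ contributes at most $Cy\varepsilon^{a-\eta}b^{k\rho}$. In the rest, substitute $v_i=(x_i,bu_i)$ for $1\le i\le k$. Then
\[
q(v_i,v_j)=\frac{\delta(x_i,x_j)^d}{g(u_i,u_j)},\qquad\mu_n(dv_i)\sim b^\rho\,\nu\sigma(dx_i)\,pu_i^{-\beta}du_i .
\]
Since $b=o(n)$ and $u^{-\beta}$ is integrable on $(\varepsilon,\infty)$, dominated convergence applies. Divided by $b^{k\rho}$, this part converges to the integral defining $H(y)$, restricted to $u_1,\dots,u_k>\varepsilon$. Let $\varepsilon\to0$. The limit $H(y)$ is finite by Lemma \ref{lem:UB}, and positive because $\varphi$ is positive near $0$.
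\end{proof}

\section{Reduction to a sum over vertices}\label{sec:reduction}

Put
\[
\mathcal V_n=n\int_1^\ell\tau(w)^2w^{-\beta}dw .
\]
From the definition of $\tau$ and \eqref{eq:taucore}, we have $\sup_{w\le\ell}\tau(w)\le C\tau(\ell)$, and $\tau(w)/w$ is non-increasing for $w\ge\ell/2$. Since $n\ell^{-p}=1$, it follows that, for $M\ge1$,
\begin{equation}\label{eq:tail}
\tau(\ell)^2\le C\mathcal V_n,\qquad n\int_1^{M\ell}\tau(w)^2w^{-\beta}dw\le CM^2\mathcal V_n,\qquad n\int_{M\ell}^\infty T(w)f_n(w)dw\le CM^{1-p}\tau(\ell).
\end{equation}

\begin{proposition}\label{prop:reduction}
If $\mathcal V_n/n\to\infty$, then, in probability,
\[
\frac{(K_n-\E K_n)-(Y_n-\E Y_n)}{\sqrt{\mathcal V_n}}\to0,\qquad\frac{\max_v|\Delta_v-T(W_v)|}{\sqrt{\mathcal V_n}}\to0 .
\]
\end{proposition}

\begin{proof}
Fix $M\ge1$. We first observe that
\begin{equation}\label{eq:Rn}
\mathcal R_n:=n\int_1^{M\ell}T^>(w)T^-(w)f_n(w)dw=o(\mathcal V_n).
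\end{equation}
Indeed, given $\varepsilon>0$, Lemma \ref{lem:small} provides $w_0$ such that $T^>T^-\le\varepsilon\tau^2$ on $[w_0,M\ell]$ for large $n$. By \eqref{eq:tail}, this range contributes at most $C\varepsilon M^2\mathcal V_n$. The range $w\le w_0$ contributes $O(n)=o(\mathcal V_n)$.

Delete all vertices of weight above $M\ell$. Let $\hat K$, $\hat\Delta_v$, $\hat T$ and $\hat\mu$ be the resulting versions of $K_n$, $\Delta_v$, $T$ and $\mu_n$. Sums over $v$ now run over the remaining vertices. Put $\hat Y=\sum_v\hat T(W_v)$.

Let $P_j$ be the expected number of ordered pairs of $m$-cliques in this graph that share exactly $j$ vertices. Cliques that share at most one vertex share no edge. Hence the Mecke formula gives $P_0=(\E\hat K)^2$ and
\[
P_1=\int\hat T^2d\hat\mu=\Var\hat Y=\operatorname{Cov}(\hat K,\hat Y)=\E\sum_v\hat\Delta_v\hat T(W_v).
\]
Also, $\E\hat K^2=\sum_jP_j$ and $\E\sum_v\hat\Delta_v^2=\sum_jjP_j$. Therefore
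\begin{equation}\label{eq:proj}
\Var(\hat K-\hat Y)=\sum_{j=2}^mP_j,\qquad\E\sum_v\big(\hat\Delta_v-\hat T(W_v)\big)^2=\sum_{j=2}^mjP_j .
\end{equation}

Consider a pair counted by $P_j$ with $j\ge2$, and let $v$ be the lightest shared vertex. The first clique contains $v$ and a heavier vertex. Given this clique and $v$, there are at most $2^m$ choices for the shared set. The other $m-j$ vertices of the second clique form a clique together with $v$. Dropping their remaining edges and integrating them out gives at most $T_{m-j+1}(W_v)$. Hence
\begin{equation}\label{eq:Pj}
\sum_{j=2}^mP_j\le2^m\mathcal R_n .
\end{equation}

Next we replace $\hat T$ by $T$. For $w\le M\ell$, the difference $T(w)-\hat T(w)$ counts cliques with a vertex of weight above $M\ell$. It is thus at most $T^>(w)$. Dropping all edges at that vertex shows that it is also at most $\mu_n(\X\times(M\ell,\infty))T_{m-1}(w)\le CT^-(w)$. Multiplying the two bounds, we get
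\begin{equation}\label{eq:replace}
\Var\sum_v(T-\hat T)(W_v)=\E\sum_v(T-\hat T)(W_v)^2\le C\mathcal R_n .
\end{equation}

By \eqref{eq:Rn}--\eqref{eq:replace}, both assertions hold with $\hat K$, $\hat\Delta_v$ and $\sum_vT(W_v)$ in place of $K_n$, $\Delta_v$ and $Y_n$. With probability at least $1-CM^{-p}$, no vertex was deleted. By \eqref{eq:tail}, the deletion changes each of $\E K_n$ and $\E Y_n$ by at most $CM^{1-p}\sqrt{\mathcal V_n}$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

This yields a criterion for normal limits.

\begin{lemma}\label{lem:normal}
Put $\mathcal W_n=n\int_1^\ell T(w)^2f_n(w)dw$. Suppose that $\mathcal V_n/n\to\infty$, $\mathcal W_n\asymp\mathcal V_n$ and $\tau(\ell)^2=o(\mathcal V_n)$. Then $(K_n-\E K_n)/\sqrt{\mathcal W_n}\dlim\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
Write $z=T(w)/\sqrt{\mathcal W_n}$. The characteristic function of $(Y_n-\E Y_n)/\sqrt{\mathcal W_n}$ at $\xi$ is
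\[
\exp\Big(n\int_1^\infty(e^{i\xi z}-1-i\xi z)f_n(w)dw\Big).
\]
By \eqref{eq:tail}, the range $w>\ell$ contributes $O(\tau(\ell)/\sqrt{\mathcal W_n})=o(1)$ to the exponent. On $w\le\ell$, we have $z\to0$ uniformly, so this range contributes $-\xi^2/2+o(1)$. Now apply Proposition \ref{prop:reduction}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:light}}\label{sec:proof}

If $p<2$, then $\mathcal V_n\ge c\tau(\ell)^2\ge c\ell^2$, so $\mathcal V_n/n\to\infty$. Proposition \ref{prop:reduction} is therefore available in the first three cases below.

\subsection{The case $\beta<3$ and $\theta>p/2$}

Put $\vartheta=\theta\wedge1$, so that $\vartheta<p<2\vartheta$. Proposition \ref{prop:T}(a--c) and the definition of $\tau$ give
\begin{equation}\label{eq:regvar}
\frac{T(y\ell)}{\Sn}\to y^\vartheta\quad(y>0),\qquad\frac{\tau(y\ell)}{\Sn}\le Cy^\vartheta\quad(y\ge1/\ell).
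\end{equation}
For the bound, we use $\tau(w)\le Cw\log n$ if $\theta=1$, and $\tau(w)\le2N^{1-\theta}w^\theta$ if $\frac12<\theta<1$. The bound implies that $\mathcal V_n\le C\Sn^2$. By Proposition \ref{prop:reduction}, it thus suffices to treat the pair $(Y_n-\E Y_n,\max_vT(W_v))$.

Fix $\xi\in\R$ and $x\in(0,\infty]$, and let $\psi(z)=e^{i\xi z}\ind{z\le x}-1-i\xi z$. Then
\[
\E\Big[e^{i\xi(Y_n-\E Y_n)/\Sn}\ind{\max_vT(W_v)\le x\Sn}\Big]=\exp\Big(\int_{1/\ell}^\infty\psi\Big(\frac{T(y\ell)}{\Sn}\Big)\,n\ell f_n(y\ell)dy\Big).
\]
The density $n\ell f_n(y\ell)$ is at most $Cy^{-\beta}$ and converges to $py^{-\beta}$. Moreover $|\psi(z)|\le C_{\xi,x}(z^2\wedge z)$, and $(y^{2\vartheta}\wedge y^\vartheta)y^{-\beta}$ is integrable. By \eqref{eq:regvar} and dominated convergence, the exponent tends to
\[
\int_0^\infty\psi(y^\vartheta)\,py^{-\beta}dy=\int_0^\infty\psi(z)\,\gamma z^{-\gamma-1}dz .
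\]
The exponential of this integral is $\E[e^{i\xi Z_\gamma}\ind{F_\gamma\le x}]$. This proves Theorem \ref{thm:main}(a).

\subsection{The case $\beta<3$ and $\theta=p/2$}

Here $\frac12<\theta<1$ and $2k\rho-p=(1+a)(2-p)$. By \eqref{eq:taucore}, the range $w\le b$ contributes $O(nb^{2k\rho-p})=O(n^{3-p})$ to $\mathcal V_n$ and to $\mathcal W_n$. For $w>b$, we have $\tau(w)^2\asymp n^{2-p}w^p$. Hence $\mathcal V_n\asymp n^{3-p}\log n$, while $\tau(\ell)^2\asymp n^{3-p}$.

In $\mathcal W_n$, substitute $w=b(\ell/b)^x$ with $x\in(0,1)$. Proposition \ref{prop:T}(c) and bounded convergence give
\[
\mathcal W_n\sim pB^2n^{3-p}\log(\ell/b)\sim B^2\frac{\rho}{1+a}\,n^{3-p}\log n=\Sn^2 .
\]
Lemma \ref{lem:normal} now applies.

\subsection{The case $\beta<3$ and $\theta<p/2$}

Here $k\rho>1$, and so $2\theta'<p<2k\rho$. Substitute $w=yb$. By \eqref{eq:taucore}, $\tau(yb)/b^{k\rho}\asymp y^{k\rho}\wedge y^{\theta'}$, whose square is integrable against $y^{-\beta}dy$. Since $nb^{-p}=\nu b^\rho$, we get $\mathcal V_n\asymp b^{(2k+1)\rho}$. Proposition \ref{prop:T}(d) and dominated convergence give $\Sigma<\infty$ and
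\[
\mathcal W_n\sim\Sigma^2b^{(2k+1)\rho}=\Sn^2 .
\]
Finally,
\begin{equation}\label{eq:lind}
\tau(\ell)^2=n\ell^{-p}\tau(\ell)^2\asymp b^{(2k+1)\rho}(\ell/b)^{2\theta'-p}=o\big(b^{(2k+1)\rho}\big).
\end{equation}
Lemma \ref{lem:normal} applies, and Theorem \ref{thm:main} is proved.\qed

\subsection{The case $\beta\ge3$}

If $\theta<1$, then $2\theta'<2\le p$. So \eqref{eq:taucore} gives $\mathcal V_n\asymp n\int_1^bw^{2k\rho-\beta}dw$, and \eqref{eq:lind} gives $\tau(\ell)^2=o(\mathcal V_n)$. If $\theta\ge1$ and $p=2$, then $\mathcal V_n$ is of order $n\log n$ for $\theta>1$ and of order $n\log^3n$ for $\theta=1$. In both cases $\tau(\ell)^2$ is smaller by a factor of order $\log n$.

In all these cases, the range $w\le b\wedge\ell$ carries a positive fraction of $\mathcal V_n$. Hence $\mathcal W_n\asymp\mathcal V_n$ by Lemmas \ref{lem:UB} and \ref{lem:LB}. Lemma \ref{lem:normal} thus proves the first three lines of Theorem \ref{thm:light}, with $\Sn^2=\mathcal W_n$.

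It remains to treat $p>2$ and $2k\rho<p$, where we take $\Sn^2=\Var K_n$. By Lemma \ref{lem:UB}, $T+T^-\le C\tau_*$, where $\tau_*(w)=w(1+\log w)+w^{k\rho}$. The function $\tau_*^2$ is integrable against $w^{-\beta}dw$. Counting intersecting pairs of cliques as in Section \ref{sec:reduction}, and using Lemma \ref{lem:LB}, we obtain
\[
cn\le n\int T^2f_n\le\Var K_n\le Cn\int T\tau_*f_n\le Cn .
\]

Call a clique \emph{good} if all its weights are at most $M$ and all its pairs satisfy $N\delta^d\le M$. Let $K_n'$ count the good cliques, and let $T^{\rm bad}$ be the part of $T$ that comes from the others. Fix $w$. The expected degree of a vertex of weight $w$ is bounded in $n$. By \eqref{eq:space}, the expected number of its neighbours with a large weight or a large value of $q$ is small, uniformly in $n$. Hence $\sup_nT^{\rm bad}(w)\to0$ as $M\to\infty$. The same count of pairs and dominated convergence give
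\begin{equation}\label{eq:bad}
\sup_n\frac{\Var(K_n-K_n')}n\le C\int_1^\infty\sup_nT^{\rm bad}(w)\,\tau_*(w)w^{-\beta}dw\to0\qquad(M\to\infty).
\end{equation}

Fix a large $M$, so that $\Var K_n'\asymp n$. Partition $\X$ into the $O(n)$ Voronoi cells of a maximal $N^{-1/d}$-separated set, and assign each good clique to the cell of its lightest vertex. This writes $K_n'$ as a sum of $O(n)$ variables with bounded fourth moments and a dependency graph of bounded degree. Such a sum is asymptotically normal when its variance is of order $n$ \cite[Theorem 2.4]{Pen}. By \eqref{eq:bad}, the standardized versions of $K_n$ and $K_n'$ are arbitrarily close in $L^2$ for large $M$. This proves Theorem \ref{thm:light}.\qed

\section{Discussion}\label{sec:disc}

\subsection{Where the fluctuations come from}

The changes of variables in Sections \ref{sec:T} and \ref{sec:proof} identify the vertices that drive the fluctuations, and the cliques in which they lie. Table \ref{tab:geometry} summarizes this.

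\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Phase&Driving weight $w$&Other weights $s$&Distance to the other vertices\\\hline\hline
$\theta>1$&$\ell$&$1$&$(\ell/n)^{1/d}$\\
$\theta=1$&$\ell$&all scales in $[1,s_\ell]$&$(\ell s^a/n)^{1/d}$\\
$\frac p2<\theta<1$&$\ell$&$(n/\ell)^{1/a}$&$1$\\
$\theta=\frac p2$&all scales in $[b,\ell]$&$(n/w)^{1/a}$&$1$\\
$\theta<\frac p2$&$b$&$b$&$1$
\end{tabular}
\caption{Orders of magnitude in the cliques responsible for the fluctuations, for $\beta<3$.}
\label{tab:geometry}
\end{table}

These need not be typical cliques. In the HRG, the mean of $K_n$ changes from linear to superlinear at $\alpha=1-\frac1m$ \cite{BFK}. This agrees with our threshold $1-\frac1{2m-3}$ only for triangles. For $m\ge4$ and $\alpha$ between the two values, the cliques on vertices of weight about $\sqrt n$ are a vanishing fraction of all cliques, yet they determine the limit law.

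\subsection{A fixed number of vertices}

The limit laws for $K_n$ in Theorem \ref{thm:main} also hold with exactly $n$ independent vertices, as in \cite{KPKVB}. In that model, the projection of $\hat K-\E\hat K$ onto sums of functions of single vertices is $c_n(\hat Y-\E\hat Y)$, where $c_n=(n-1)\cdots(n-k)/n^k\to1$. Its variance is at least the contribution to $\Var\hat K$ of pairs sharing one vertex. The remainder thus has variance at most $\sum_{j\ge2}P_j$, and the first assertion of Proposition \ref{prop:reduction} follows as before.

Let $W$ have density $f_n$. The logarithms of the characteristic functions of $(Y_n-\E Y_n)/\Sn$ in the two models differ by $O(n(\E T(W))^2/\Sn^2+1/n)$. For fixed $w_0$, the Cauchy--Schwarz inequality and \eqref{eq:tail} give
\[
\E T(W)\le C_{w_0}+C\big(w_0^{-p}\,\mathcal V_n/n\big)^{1/2}+C\tau(\ell)/n .
\]
Since $w_0$ is arbitrary, $\mathcal V_n/n\to\infty$ and $\mathcal V_n=O(\Sn^2)$, the difference tends to $0$.

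\subsection{Other subgraphs}

The bound \eqref{eq:Pj} uses that every subset of a clique is a clique. For other subgraphs, pairs of nearby heavy vertices may contribute as much as single ones, and a reduction to one vertex need not hold. We do not treat these cases here, nor cliques whose size grows with $n$.

\appendix
\section{Hyperbolic coordinates: proof of Lemma \ref{lem:models}}\label{app}

For the SIRG, all statements are immediate, with $\pi_y(z)=y+z$. For the sphere, (a) holds with $\pi_y(z)=\exp_y(2z)$, where $\exp_y$ is the Riemannian exponential map.

In the HRG, $e^r=(N/w)^{2/d}$ and $\int_0^R\sinh^d(\alpha r)dr\sim2^{-d}e^{\alpha dR}/(\alpha d)$. A change of variables gives
\[
f_n(w)=(1+o(1))\,2\alpha w^{-2\alpha-1}\big(1-(w/N)^{4\alpha/d}\big)^d\ind{w\le N},
\]
where the $o(1)$ does not depend on $w$. This proves (b).

For (c), note that $\delta$ is the sine of half the angle between the two directions. The hyperbolic law of cosines therefore reads
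\[
\cosh D=(1-\delta^2)\cosh(r-r')+\delta^2\cosh(r+r').
\]
Put $x=\delta^2e^{r+r'}$. Then $e^D\le2\cosh D\le x+3e^{|r-r'|}$. We also have $e^D\ge x$. This is trivial for $x\le1$. For $x>1$, it follows from
\[
x+\frac1x\le x+\frac{\delta^4}x+2(1-\delta^2)\le2\cosh D .
\]
Multiply both bounds by $e^{-R}=N^{-2/d}$. Since $e^{D-R}=Q^{2/d}$, $xe^{-R}=q^{2/d}$ and $e^{|r-r'|}\le(w\vee w')^{2/d}$, we obtain (c).\qed

\end{document}
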